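\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exam}[thm]{Example}

\newcommand{\f}{\varphi}
\newcommand{\Koz}{\mathsf{Koz}}
\newcommand{\Fus}{\mathsf{Fus}}
\newcommand{\Tot}{\mathsf{Tot}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\cC}{\mathfrak C}
\newcommand{\cL}{\mathcal L}
\newcommand{\bM}{\mathcal M}
\newcommand{\bN}{\mathcal N}
\newcommand{\bK}{\mathcal K}
\newcommand{\sol}[1]{\llbracket #1\rrbracket}
\newcommand{\head}[1]{\medskip\par\noindent\textbf{#1}}

\begin{document}

\title{The Mu-Calculus on Fusions:\\ transfer of completeness and decidability}
\author{Claude}
\date{Autonomous unpublished manuscript}
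\maketitle

\begin{abstract}
We prove a transfer theorem for the modal $\mu$-calculus. Take any classes of Kripke frames or topological spaces that are closed under sums, and let fixed points range over all their modalities at once. We show that the resulting $\mu$-calculus, with the universal modality, is axiomatized by the logics of the components, Kozen's axioms and one further rule. It is decidable if and only if the components are. No assumption of filtration, canonicity or finite models is made. In particular, we obtain a complete Hilbert system for the $\mu$-calculus of any finite number of topologies with their Cantor derivatives. Kozen's axioms alone are incomplete already for two topologies.
\end{abstract}

\section{Introduction}

Fixed point operators make modal logic strong enough to express common knowledge, iteration of programs and fairness. Kozen \cite{Kozen} proposed an induction rule for them, and Walukiewicz \cite{Wal00} proved it complete for the class of all Kripke frames. Results for restricted classes of models have been much harder to obtain. Baltag, Bezhanishvili and Fern\'andez-Duque \cite{BBF} gave a general one. They proved Kozen's axioms complete for topological spaces, with $\Diamond$ read as Cantor derivative, and for continuum many classes of weakly transitive frames.

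Their results concern a single modality, whereas most applications need several. Each agent has her own topology or accessibility relation, and there may be a relation for time as well. In basic modal logic this causes no difficulty. The transfer theorems of Kracht and Wolter \cite{KW} and of Fine and Schurz \cite{FS} show that completeness and decidability pass from complete logics to their \emph{fusion}, in which the modalities are put side by side with no interaction. The theorems were later extended to incomplete logics and to description logics \cite{Wolter,BLSW}.

These proofs cut a formula into finitely many layers, each of which speaks about one component. A formula such as $\nu x.\mu y.(\Diamond_1x\vee\Diamond_2y)$ has no such layers, and fusion really does change the $\mu$-calculus. The alternation hierarchy collapses over one weakly transitive relation \cite{PT}, but it is strict over non-trivial fusions \cite{Pacheco}. The finite model property is lost for two equivalence relations \cite{DL} and for two Cantor derivatives \cite{DF}. Positive results have been confined to specific frame conditions \cite{Aceto}, or to fragments that can be handled by filtration \cite{KSZ,RS,RV}.

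\medskip

In this paper we prove a transfer theorem for the \emph{full} $\mu$-calculus and \emph{arbitrary} components. Let $\cC_1,\dots,\cC_n$ be classes of frames or spaces that are closed under sums, and consider the $\mu$-calculus with the universal modality. We show two things. First, the logic of the fusion of the $\cC_i$ is axiomatized by their separate logics, Kozen's axioms, and a single new rule, the \emph{Comparison Rule}. Second, this logic is decidable exactly when the separate logics are. Every completeness or decidability theorem for the $\mu$-calculus over one such class can therefore be combined with any other.

Applied to \cite{BBF}, this axiomatizes the $\mu$-calculus of finitely many topologies, each of which may be arbitrary, $T_0$ or $T_D$. It also axiomatizes the $\mu$-calculus of multi-agent $\mathsf{S5}$, and of any mixture of the frame classes treated there. Decidability of polytopological $\mathsf{PDL}$, conjectured by Di\'eguez and Fern\'andez-Duque \cite{DF}, is a special case. We also show that the new rule cannot be omitted.

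Our proof is model-theoretic. As in \cite{KW,FS}, we glue models of the components into a tree. The difficulty is that a least fixed point may be satisfied in every piece and still fail in the tree, because its unfolding passes from piece to piece forever. The Comparison Rule lets us record, at each point, how the ordinal ranks of the pending fixed points are ordered. Gluing only points with the same record takes care of unfoldings that keep returning to one piece. Copying each piece from a \emph{final} point, at which the ranks are lexicographically least, takes care of those that escape along a branch.

\head{The structure of this paper} Section~\ref{secSpaces} introduces a common setting for frames and spaces. Section~\ref{secMain} presents the calculus and the main theorem. Section~\ref{secIncomplete} shows that Kozen's axioms do not suffice. Section~\ref{secNormal} collects some normal forms, and Section~\ref{secProof} proves the main theorem. Section~\ref{secTop} applies it to topological spaces, and Section~\ref{secConclusion} discusses related work and open questions.

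\section{Operator spaces and their fusions}\label{secSpaces}

To treat relational and topological semantics together, we assume only that the modalities are normal.

\begin{definition}
Let $\mathbb A$ be a finite set. An \emph{operator space} for $\mathbb A$ is a non-empty set $X$ with maps $d_a\colon\mathcal P(X)\to\mathcal P(X)$, for $a\in\mathbb A$, such that $d_a(\varnothing)=\varnothing$ and $d_a(Y\cup Z)=d_a(Y)\cup d_a(Z)$.
\end{definition}

\begin{exam}[Kripke frames]
A binary relation $\to_a$ on $X$ gives the operator $d_a(Y)=\{y: \exists z\in Y\ y\to_a z\}$.
\end{exam}

\begin{exam}[topological spaces]
A topology on $X$ gives two operators: the closure, and the Cantor derivative, which sends a set to the set of its limit points. Both satisfy $d(d(Y))\subseteq Y\cup d(Y)$, so they are derivative spaces in the sense of \cite{BBF}.
\end{exam}

\head{Sums and open subspaces} The \emph{sum} of a non-empty family of spaces $(X_j,(d^j_a)_a)$ is their disjoint union, with $d_a(Y)=\bigcup_j d_a^j(Y\cap X_j)$. A set $U$ is \emph{open} if $U\cap d_a(X-U)=\varnothing$ for all $a$. If it is non-empty, the operators $Y\mapsto d_a(Y)\cap U$ make it an \emph{open subspace}. Each summand of a sum is an open subspace. For frames these notions are disjoint union and generated subframe, and for topological spaces they have their usual meaning. All our classes of spaces are non-empty and closed under isomorphism.

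\medskip

From now on $\mathbb A$ is partitioned into \emph{sorts} $\mathbb A_1,\dots,\mathbb A_n$. The \emph{$i$-reduct} of a space keeps only the operators of sort $i$.

\begin{definition}
Let $\cC_i$ be a class of spaces for $\mathbb A_i$, for each $i\le n$. The \emph{fusion} $\cC_1\otimes\dots\otimes\cC_n$ is the class of spaces for $\mathbb A$ whose $i$-reduct belongs to $\cC_i$ for every $i$.
\end{definition}

If each $\cC_i$ is closed under sums, then so is the fusion.

\section{Mu-calculus on fusions: main results}\label{secMain}

\par\noindent\textbf{Syntax and semantics} The language $\cL^\forall$ is given by
\[\f::=\top\mid x\mid\neg\f\mid\f\wedge\f\mid\Diamond_a\f\mid\forall\f\mid\nu x.\f,\]
where $a\in\mathbb A$, and $\f$ is positive in $x$ in $\nu x.\f$. The duals $\Box_a$, $\exists$ and $\mu$ are abbreviations. We call free variables \emph{letters}. The sublanguage $\cL_i^\forall$ has only the modalities of sort $i$ and $\forall$.

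A \emph{model} is an operator space with a valuation $\|\cdot\|$. We put $\|\Diamond_a\f\|=d_a\|\f\|$, we let $\forall\f$ hold everywhere if $\f$ does and nowhere otherwise, and we read $\nu x.\f$ as a greatest fixed point. Passing to an open subspace does not change the truth of $\forall$-free formulas at its points. For a class $\cC$ of spaces, $\Log^\forall(\cC)$ is the set of formulas in its modalities that are valid on $\cC$, and $\Log(\cC)$ is the $\forall$-free part of this set.

\head{Kozen's axioms} The calculus $\Koz$ consists of:
\begin{itemize}
\item propositional logic and uniform substitution;
\item distribution and necessitation for each $\Box_a$ and for $\forall$;
\item the $\mathsf{S5}$ axioms for $\forall$, and $\forall\f\to\Box_a\f$;
\item the \textbf{Fixed Point Axiom} $\nu x.\psi\to\psi(\nu x.\psi)$;
\item the \textbf{Induction Rule}: from $\f\to\psi(\f)$, infer $\f\to\nu x.\psi$.
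\end{itemize}
It is sound for all operator spaces. We use the following theorem as a black box. It is due to Walukiewicz \cite{Wal00}, and was extended to the universal modality by Tamura \cite[Thm.~6.3 and Rem.~2.6]{Tamura}.

\begin{thm}\label{thmWal}
$\Koz$ derives every formula of $\cL^\forall$ that is valid on all Kripke frames.
\end{thm}

\head{Systems} The new rule is best stated for simultaneous fixed points. A \emph{system} $\theta$ consists of a finite set $V$ of \emph{positions} and a formula $\theta_v$ for each $v\in V$. These formulas may contain special variables $x^p_w$, in which they must be positive. Here $w\in V$, and $p\in\mathbb N$ is called the \emph{priority}. Let $d$ be an odd number bounding the priorities, and write $\overline x^p=(x^p_w)_{w\in V}$. The \emph{solution} of $\theta$ is the $V$-tuple
\[\sol\theta:=\mu\overline x^d.\,\nu\overline x^{d-1}\dots\mu\overline x^1.\,\nu\overline x^0.\,(\theta_v)_{v\in V}.\]
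Its meaning does not depend on the choice of $d$. By Beki\'c's principle, each coordinate $\sol\theta_v$ abbreviates an ordinary formula \cite{AN}. We put
\[\Tot(\theta):=\forall\textstyle\bigwedge_{v\in V}\sol\theta_v.\]

A system and a model determine a parity game. At a pair $(v,y)$, Eve picks values $Y^p_w$ for the variables $x^p_w$ that make $\theta_v$ true at $y$. Adam then picks $w$, $p$ and $z\in Y_w^p$, and play continues at $(w,z)$. A player who cannot move loses. Eve wins an infinite play if the greatest priority picked infinitely often is even.

\head{Measures} A \emph{signature} is a tuple of ordinals $s=(s_d,\dots,s_3,s_1)$, and $s|_p$ is its initial part consisting of the entries with index at least $p$. Tuples are ordered lexicographically. Put
\[s\succeq_p s'\quad\text{iff}\quad\begin{cases}s|_p\ge s'|_p&\text{for even }p,\\ s|_p>s'|_p&\text{for odd }p.\end{cases}\]
Thus $\succeq_0$ is the lexicographic order itself. For even $p<d$ we have $s|_p=s|_{p+1}$, and hence
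\begin{equation}\label{eqDich}
\text{exactly one of } s\succeq_p s' \text{ and } s'\succeq_{p+1}s \text{ holds.}
\end{equation}
A \emph{measure} for $\theta$ on a model assigns a signature $\sigma(v,y)$ to every position $v$ and point $y$. We require that each $\theta_v$ be true at each $y$ when the variables $x^p_w$ are interpreted as
\[\{z:\sigma(v,y)\succeq_p\sigma(w,z)\}.\]
The next result is the standard description of nested fixed points by games and signatures \cite{SE,Wal02}. It holds for arbitrary monotone operators on sets; see also \cite{HSC}.

\begin{prop}\label{propMeasure}
In any model, $\sol\theta_v$ is true at $y$ iff Eve wins from $(v,y)$. Moreover, $\Tot(\theta)$ holds iff $\theta$ has a measure.
\end{prop}

\head{The Comparison Rule} Let $v,w$ be positions, let $p$ be even, and let $c$ be a letter not occurring in $\theta$. The system $\theta[v,w,p,c]$ is obtained from $\theta$ by adding
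\begin{itemize}
\item the conjunct $c\to x^p_w$ to $\theta_v$, and
\item the conjunct $\neg c\to x_v^{p+1}$ to $\theta_w$.
\end{itemize}
We take $d>p$. The following is immediate from \eqref{eqDich}.

\begin{lemma}\label{lemCmp}
A map $\sigma$ is a measure for $\theta[v,w,p,c]$ iff it is a measure for $\theta$ and $\|c\|=\{y:\sigma(v,y)\succeq_p\sigma(w,y)\}$.
\end{lemma}

So the letter $c$ says which of two positions has the larger signature at the current point. The new rule allows us to give this information a name.

\begin{definition}
Let $L_i\subseteq\cL_i^\forall$ for $i\le n$. The calculus $\Fus(L_1,\dots,L_n)$ extends $\Koz$ with the formulas of $L_1,\dots,L_n$ as axioms, and with the \textbf{Comparison Rule}
\[\frac{\Tot(\theta[v,w,p,c])\to\chi}{\Tot(\theta)\to\chi}\]
where $p$ is even and $c$ occurs in neither $\theta$ nor $\chi$.
\end{definition}

\begin{prop}[Soundness]\label{propSound}
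If $L_i\subseteq\Log^\forall(\cC_i)$ for all $i$, then $\Fus(L_1,\dots,L_n)$ is sound for $\cC_1\otimes\dots\otimes\cC_n$.
\end{prop}

\begin{proof}
Only the new rule needs attention. Suppose that its premise is valid on a space, and that $\Tot(\theta)$ holds under some valuation. Take a measure for $\theta$, and reinterpret $c$ as in Lemma~\ref{lemCmp}. Then $\Tot(\theta[v,w,p,c])$ holds, and hence so does $\chi$. The truth of $\chi$ does not depend on $c$.
\end{proof}

We can now state the main result.

\begin{thm}[Transfer of Completeness and Decidability]\label{thmMain}
Let $\cC_1,\dots,\cC_n$ be classes of operator spaces closed under sums. Put $L_i=\Log^\forall(\cC_i)$ and $\cC=\cC_1\otimes\dots\otimes\cC_n$.
\begin{enumerate}
\item A formula is derivable in $\Fus(L_1,\dots,L_n)$ iff it is valid on $\cC$.
\item $\Log^\forall(\cC)$ is Turing equivalent to the join of $L_1,\dots,L_n$. In particular, it is decidable iff every $L_i$ is.
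\end{enumerate}
If $\cC_i$ is also closed under open subspaces, then in both statements $L_i$ may be replaced by $\Log(\cC_i)$.
\end{thm}

The proof occupies Sections~\ref{secNormal} and~\ref{secProof}. We first explain why an additional rule is needed. Nothing in the next section is used in that proof.

\section{Incompleteness of Kozen's axioms}\label{secIncomplete}

For one topology, Kozen's axioms together with weak transitivity are complete \cite{BBF}. For two topologies they are not.

\begin{thm}\label{thmIncomplete}
There is a $\forall$-free formula that is valid for every pair of Cantor derivatives on a set, but is not derivable in $\Koz$ from the axioms
\[\Diamond_1\Diamond_1x\to x\vee\Diamond_1x\qquad\text{and}\qquad\Diamond_2\Diamond_2x\to\Diamond_2x.\]
\end{thm}

Fix letters $o,f,g,e_A,e_B$, and define
\[\langle f\rangle\psi:=\Diamond_2(f\wedge\Diamond_1\Diamond_2(o\wedge\psi)),\qquad[f]\psi:=\neg\langle f\rangle\neg\psi,\]
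and similarly $\langle g\rangle$ and $[g]$. Write $e$ for $e_A\vee e_B$. Let $(\f_A,\f_B)$ be the least solution of
\begin{align*}
x&=(e_A\wedge\neg e_B)\vee(\neg e\wedge\Diamond_1\Diamond_1\langle f\rangle x\wedge\Box_1[f]y),\\
y&=(e_B\wedge\neg e_A)\vee(\neg e\wedge\langle g\rangle y\wedge\Box_1\Box_1[g]x).
\end{align*}
Our formula is $\neg(\f_A\wedge\f_B)$. It is built around an implication that is known to have no interpolant in $\mathsf{wK4}$ \cite{KWZ}.

\begin{lemma}
$\neg(\f_A\wedge\f_B)$ is valid on every space that validates $\Diamond_1\Diamond_1x\to x\vee\Diamond_1x$.
\end{lemma}

\begin{proof}
We show by transfinite induction that the approximants of $\f_A$ and $\f_B$ at each stage are disjoint. Limit stages are clear. Suppose that $x$ and $y$ denote disjoint sets, and put $\psi=\langle f\rangle x$ and $\chi=[g]x$. Then $[f]y$ implies $\neg\psi$, and $\langle g\rangle y$ implies $\neg\chi$. A point satisfying both right-hand sides therefore satisfies
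\[\Diamond_1\Diamond_1\psi\wedge\Box_1\neg\psi\wedge\neg\chi\wedge\Box_1\Box_1\chi.\]
So it satisfies $\Diamond_1\Diamond_1(\psi\wedge\chi)$, and hence $\chi\vee\Diamond_1\psi$. This is a contradiction.
\end{proof}

\head{The models $\bM_N$} For $N\ge1$ we define a Kripke model from \emph{nodes} $A_r,B_r$, for $r\in\mathbb N$. The nodes $A_0$ and $B_0$ are \emph{terminal}, and the others are the pairs
\[A_{r+1}=(r,r+N),\qquad B_{r+1}=(r+N,r).\]
Every node $t$ contributes points $t_0,t_f,t_g,t_*$, and a non-terminal node also contributes $t_1,t_2$. The letter $o$ holds at the points $t_0,t_1,t_2$, the letter $f$ at the points $t_f$, and $g$ at the points $t_g$. The letters $e_A$ and $e_B$ hold only at $(A_0)_0$ and $(B_0)_0$, respectively. All other letters are false.

The first relation consists of $t_f\to_1t_*$ and $t_g\to_1t_*$, together with $t_0\to_1t_1\to_1t_2\to_1t_1$ for non-terminal $t$. For $t=(r,s)$, the second relation contains
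\begin{align*}
t_0&\to_2(A_r)_f,\ (B_s)_g,\\
t_1&\to_2(B_r)_f,\ (A_s)_g,\\
t_2&\to_2(A_r)_f,\ (A_s)_g.
\end{align*}
In addition, each $t_*$ is $\to_2$-related to $t_0$ and to the $\to_2$-successors of $t_0$. So $\to_2$ is transitive, and $\to_1$ is weakly transitive except on the paths $t_0\to_1t_1\to_1t_2$.

If one of $t_0,t_1,t_2$ has the successor $t'_f$, then both $\langle f\rangle\psi$ and $[f]\psi$ say there that $\psi$ holds at $t'_0$. The same goes for $g$. Call $r$ \emph{good} if $\f_A$ holds at $(A_r)_0$ and $\f_B$ holds at $(B_r)_0$. For $t=(r,s)$, the equations show that $\f_A$ holds at $t_0$ if $r$ is good, and that $\f_B$ holds at $t_0$ if $s$ is good. Since $0$ is good, every $r$ is good by induction. Hence $\f_A\wedge\f_B$ holds at $t_0$ for every non-terminal $t$.

\begin{lemma}\label{lemApprox}
For every finite set $\Sigma$ of formulas there is an $N$ such that $\Diamond_1\Diamond_1\psi\to\psi\vee\Diamond_1\psi$ holds throughout $\bM_N$ for all $\psi\in\Sigma$.
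\end{lemma}

\begin{proof}
We may assume that $\Sigma$ is in negation normal form, and is closed under negation and under the moves of the usual evaluation game. Write $y\equiv z$ if $y$ and $z$ satisfy the same formulas of $\Sigma$. We use the following principle.

$(*)$ Suppose that $Z$-related points satisfy the same letters, and that every successor of either one is matched by a successor of the other to which it is related by $Z$ or by $\equiv$. Then $Z\subseteq{\equiv}$.

Indeed, Eve copies a winning strategy from one point to the other for as long as the current points are $Z$-related. As soon as they are equivalent, she switches to a winning strategy for the current position. A move for $\forall$ or $\exists$ is matched by the same point.

Put $T=2^{12|\Sigma|}$ and $N=(T+1)!$. For $r\ge1$, \emph{layer $r$} consists of the twelve points of $A_r$ and $B_r$. We use the periodicity argument familiar from one-counter games \cite{Serre}. There are $j,\ell$ with $1\le j,\ell\le T$ such that corresponding points of layers $j$ and $j+\ell$ are equivalent. No edge descends by more than one layer. So $(*)$ applies to the relation that shifts the layers above $j$ by $\ell$. As $\ell$ divides $N$, corresponding points of layers $r$ and $r+N$ are equivalent for all $r\ge T$.

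For such $r$, apply $(*)$ to the corresponding points of the nodes $(r,r+N)$ and $(r+N,r)$. Their successors outside these nodes are corresponding points of layers $r$ and $r+N$. We obtain $(A_s)_f\equiv(B_s)_f$ and $(A_s)_g\equiv(B_s)_g$ for all $s>T$.

Finally, let $t=(r,s)$. One of $r,s$ is at least $N>T$. If $s>T$, then $(*)$ applies to $\{(t_0,t_2)\}$, so $t_2\equiv t_0$. If $r>T$, it applies to $\{(t_1,t_2),(t_2,t_1)\}$, so $t_2\equiv t_1$. In both cases the required formulas hold at $t_0$. At all other points they hold trivially.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmIncomplete}]
Suppose that $\neg(\f_A\wedge\f_B)$ has a derivation, and move all substitutions to the axioms. Only finitely many instances of weak transitivity are used, so all the axioms of the derivation hold throughout some $\bM_N$. The remaining rules of $\Koz$ preserve truth throughout a model. But $\f_A\wedge\f_B$ is satisfied in $\bM_N$.
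\end{proof}

\section{Normal forms}\label{secNormal}

We first move $\forall$ out of the scope of fixed points. This is the semantic form of Tamura's separation theorem \cite{Tamura}. We include the short argument.

\begin{lemma}\label{lemSep}
From any formula one can compute a disjunction of formulas
\begin{equation}\label{eqSep}
\alpha_0\wedge\forall\beta\wedge\exists\alpha_1\wedge\dots\wedge\exists\alpha_k
\end{equation}
that is equivalent to it in all models. Here $\beta$ and the $\alpha_j$ are $\forall$-free, and no new modalities are used.
\end{lemma}

\begin{proof}
Call a formula \emph{separated} if no subformula $\forall\chi$ contains a variable that is bound outside it. We make a formula separated from the inside out. Consider $\nu x.\psi$ with $\psi$ separated. Suppose that $\psi$ has $k$ occurrences of maximal subformulas $\forall\chi$ containing $x$. Rename $x$ to $y$ in these, obtaining $\psi'(x,y)$. Then $\nu x.\psi$ is equivalent to $\nu y.F(y)$, where $F(y)=\nu x.\psi'(x,y)$.

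In a given model, $F(Y)$ depends only on the truth values of the $k$ subformulas, and each of them is monotone or antitone in $Y$. Along the decreasing sequence $\top,F(\top),F^2(\top),\dots$ each value changes at most once. So $\nu y.F(y)$ is equivalent to the separated formula $F^{k+1}(\top)$.

In a separated formula, we can remove an innermost $\forall\chi$ by distinguishing whether it is true or false. Repeating this, and taking a disjunctive normal form, gives the result.
\end{proof}

The next lemma yields the last sentence of Theorem~\ref{thmMain}. The argument is the usual one for the universal modality \cite{GP}.

\begin{lemma}\label{lemUniv}
If $\cC$ is closed under sums and open subspaces, then $\Log^\forall(\cC)$ is derivable from $\Log(\cC)$ in $\Koz$, and is Turing reducible to it.
\end{lemma}

\begin{proof}
Put $[*]\beta=\nu x.(\beta\wedge\bigwedge_a\Box_ax)$, where $a$ ranges over the modalities of $\cC$. This formula defines an open set on which $\beta$ holds, and it is implied by $\forall\beta$. Hence \eqref{eqSep} is satisfiable on $\cC$ iff each $\alpha_j\wedge[*]\beta$ is: from right to left, restrict each model to $\|[*]\beta\|$ and take the sum. With Lemma~\ref{lemSep}, this gives the reduction.

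If \eqref{eqSep} is unsatisfiable on $\cC$, then some $\neg(\alpha_j\wedge[*]\beta)$ is in $\Log(\cC)$. By Theorem~\ref{thmWal}, $\Koz$ proves that \eqref{eqSep} implies $\exists(\alpha_j\wedge[*]\beta)$, so \eqref{eqSep} is refutable from $\Log(\cC)$. The equivalence in Lemma~\ref{lemSep} is provable by the same theorem.
\end{proof}

The $\forall$-free $\mu$-calculus of all Kripke frames is decidable \cite{SE}. By Lemma~\ref{lemUniv}, so is the one with $\forall$.

\medskip

A system is \emph{sorted} if its positions are partitioned into sets $V_1,\dots,V_n$ such that, for $v\in V_i$, the formula $\theta_v$ is $\forall$-free and has only modalities of sort $i$.

\begin{lemma}\label{lemSorted}
From $\forall$-free formulas $\alpha,\beta$ one can compute a sorted system $\theta$, a letter $t$ and a substitution $\varsigma$ such that
\[t\wedge\Tot(\theta)\to\alpha\wedge\forall\beta\quad\text{and}\quad\alpha\wedge\forall\beta\to(t\wedge\Tot(\theta))^\varsigma\]
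hold in all models.
\end{lemma}

\begin{proof}
Put $\alpha$ and $\beta$ in negation normal form with distinct bound variables, and take their subformulas as positions. Define a system $\eta$ that follows the evaluation game. For literals and constants, $\eta_\psi=\psi$. For the other connectives, $\eta_{\psi\wedge\chi}=x^0_\psi\wedge x^0_\chi$, $\eta_{\Diamond_a\psi}=\Diamond_ax^0_\psi$, and dually. A bound variable leads to its binder with priority $0$. A binder leads to its body with a priority that is odd for $\mu$, even for $\nu$, and larger for outer binders. Then $\sol\eta_\alpha$ is equivalent to $\alpha$, and $\sol\eta_\beta$ to $\beta$. Each $\eta_v$ contains at most one modality.

Take new letters $t_v$, and let $\theta_v$ be $t_v\to\eta_v'$, where $\eta'_v$ results from $\eta_v$ by replacing each $x_w^p$ with $t_w\wedge x^p_w$. Add the conjunct $t_\beta$ to $\theta_\beta$. Put $t=t_\alpha$, and let $\varsigma$ send each $t_v$ to $\sol\eta_v$.

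Suppose that $\Tot(\theta)$ holds. Then $t_\beta$ holds everywhere. Moreover, Eve wins the game for $\eta$ from every $(v,y)$ with $y\in\|t_v\|$, by intersecting her moves for $\theta$ with the sets $\|t_w\|$. This gives the first implication. For the second, let each $t_v$ denote $\sol\eta_v$. Eve uses her strategy for $\eta$ where $t_v$ is true, and plays empty sets where it is false.
\end{proof}

Finally, a system can name the least signature attained on a set. Let $v$ be a position of $\theta$, and let $D$ be a Boolean combination of letters. The system $\theta\langle u,v,D\rangle$ has a new position $u$, with the formula
\[\forall x^0_u\wedge(\exists D\to\exists(D\wedge x^0_v)),\]
and it has the additional conjunct $D\to x^0_u$ in $\theta_v$.

\begin{lemma}\label{lemMin}
A map $\sigma$ is a measure for $\theta\langle u,v,D\rangle$ iff its restriction is a measure for $\theta$, the signature $\sigma(u,y)$ does not depend on $y$, and this signature equals $\min\{\sigma(v,z):z\in\|D\|\}$ if $\|D\|\ne\varnothing$. Consequently,
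\[\Koz\vdash\Tot(\theta)\to\Tot(\theta\langle u,v,D\rangle).\]
\end{lemma}

\begin{proof}
The conjunct $\forall x^0_u$ says that $\sigma(u,y)\ge\sigma(u,z)$ for all $y,z$. The other two new conjuncts say that this constant is at least one of the signatures $\sigma(v,z)$ with $z\in\|D\|$, if there are any, and at most each of them. So every measure for $\theta$ extends to the new system. Now apply Proposition~\ref{propMeasure} and Theorem~\ref{thmWal}.
\end{proof}

\section{Proof of the main transfer result}\label{secProof}

Let $\cC_i$, $L_i$ and $\cC$ be as in Theorem~\ref{thmMain}. Derivability and consistency refer to $\Fus(L_1,\dots,L_n)$. We fix a sorted system $\theta$, with positions $V\neq\varnothing$ and priorities bounded by an odd number $d$. We also fix a letter $t$, and a finite set $P$ containing $t$ and the letters of $\theta$. Our task is to satisfy $t\wedge\Tot(\theta)$ on $\cC$ whenever it is consistent.

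\head{Plan of the Proof} We extend $\theta$ to a system $\theta^+$ whose letters record the order of the signatures at each point, and their order relative to the signatures at finitely many final points. This preserves consistency. Theorem~\ref{thmWal} then gives a model $\bM$ of $\Tot(\theta^+)$ and of finitely many axioms from the $L_i$.

The model $\bM$ need not be based on a space in $\cC$. However, the axioms guarantee that what $\bM$ looks like from a final point, in sort $i$, can be reproduced on a space in $\cC_i$. We glue these reproductions into a tree. Each has its own measure, and it remains to merge them into one. The Shortcut Lemma deals with descending sequences that stay near one piece, and the Branch Lemma with those that do not.

\head{Registers} A \emph{register} is a pair $k=(v,p)$, where $v$ is a position and $p\le d$ is odd. Given an assignment $\sigma$ of signatures, the \emph{value} of $k$ at a point $y$ is
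\[k(y):=(p,\sigma(v,y)|_p).\]
Values are compared first by $p$ and then lexicographically, so they are well-ordered. Let $\Reg$ be the set of registers with $v\in V$, and let $m=|\Reg|$.

For all positions $v,w$ and even $p<d$ we reserve a new letter $c_{v,w,p}$. A model \emph{records} $\sigma$ if each $c_{v,w,p}$ is true exactly at the points $y$ with $\sigma(v,y)\succeq_p\sigma(w,y)$. The letters true at a point then determine how the values of the registers at that point compare.

\head{Types, states and colours} A \emph{type} is a truth assignment to $P$ and to the letters $c_{v,w,p}$ with $v,w\in V$. A \emph{state} is a pair $q=(\tau,\pi)$, where $\tau$ is a type and $\pi=(\pi_1,\dots,\pi_m)$ lists $\Reg$ without repetitions. A point $a$ of a model with a measure is \emph{$q$-final} if it has type $\tau$ and
\[(\pi_1(a),\dots,\pi_m(a))\]
is lexicographically least among the points of type $\tau$. If $\tau$ is realized, then a $q$-final point exists.

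For each state $q$ and $1\le j\le m$ we take a new position $u_{q,j}$, called a \emph{constant}. If $\pi_j=(v,p)$, we write $\kappa_{q,j}$ for the register $(u_{q,j},p)$. Let $V^+$ consist of $V$ and the constants. A \emph{colour} is a truth assignment to $P$ and to the letters $c_{v,w,p}$ with $v,w\in V^+$. We identify types and colours with the corresponding conjunctions of literals.

\head{The extended system} To \emph{compare} $v$ with $w$ is to apply the operations $[v,w,p,c_{v,w,p}]$ for all even $p<d$. We build $\theta^+$ from $\theta$ by first comparing all ordered pairs of positions in $V$. Then, for each state $q=(\tau,\pi)$ and for $j=1,\dots,m$ in turn, we perform two steps.
\begin{enumerate}
\item Let $D_{q,j}$ be the conjunction of $\tau$ with the letters saying that $\pi_h$ and $\kappa_{q,h}$ have equal values, for all $h<j$. Apply $\langle u_{q,j},v,D_{q,j}\rangle$, where $v$ is the position of $\pi_j$.
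\item Compare all ordered pairs of existing positions that involve $u_{q,j}$.
\end{enumerate}

\begin{lemma}\label{lemPlus}
If $t\wedge\Tot(\theta)$ is consistent, then so is $t\wedge\Tot(\theta^+)$.
\end{lemma}

\begin{proof}
Suppose that $\Tot(\theta^+)\to\neg t$ is derivable, and undo the construction step by step. A comparison is undone by the Comparison Rule, since its letter is new when it is introduced. The addition of a constant is undone by Lemma~\ref{lemMin}. We arrive at $\Tot(\theta)\to\neg t$.
\end{proof}

\begin{lemma}\label{lemFinal}
Let $\sigma$ be a measure for $\theta^+$ on a model. Then the model records $\sigma$, the restriction of $\sigma$ is a measure for $\theta$, and each constant has the same signature at all points. If $q=(\tau,\pi)$ and $a$ is $q$-final, then $\pi_j(a)$ is the value of $\kappa_{q,j}$, for all $j\le m$.
\end{lemma}

\begin{proof}
The first three claims follow from Lemmas~\ref{lemCmp} and~\ref{lemMin}. We prove the last by induction on $j$. By the induction hypothesis, $D_{q,j}$ defines the set of points of type $\tau$ at which $\pi_1,\dots,\pi_{j-1}$ have the same values as at $a$. By finality, $\pi_j(a)$ is the least value of $\pi_j$ on this set. Truncation of signatures is monotone, so by Lemma~\ref{lemMin} this least value is the value of $\kappa_{q,j}$.
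\end{proof}

\head{Local formulas} For each sort $i$ we define a system $\theta^{(i)}$ with positions $V^+$. Start with the formula $\theta_v$ for $v\in V_i$, with $\top$ for $v\in V-V_i$, and with $\forall x^0_u$ for each constant $u$. Then compare all ordered pairs of positions.

By Lemma~\ref{lemCmp}, a measure for $\theta^{(i)}$ is an assignment of signatures that is recorded by the model, gives each constant a single signature, and meets the requirements of $\theta$ at the positions in $V_i$. In particular, every measure for $\theta^+$ is a measure for $\theta^{(i)}$.

For a colour $\gamma$ and a set $S$ of colours, put
\[\Psi_i(\gamma,S):=\gamma\wedge\forall{\textstyle\bigvee}S\wedge\Tot(\theta^{(i)}).\]
This is a formula of $\cL_i^\forall$, and there are finitely many such formulas. Let $\Delta$ be the conjunction of all the formulas $\forall\neg\Psi_i(\gamma,S)$ such that $\neg\Psi_i(\gamma,S)\in L_i$. Then $\Delta$ is derivable, and it can be computed with oracles for the $L_i$.

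\begin{prop}[Gluing]\label{propGlue}
If $t\wedge\Tot(\theta^+)\wedge\Delta$ is satisfied in some model, then $t\wedge\Tot(\theta)$ is satisfiable on $\cC$.
\end{prop}

To prove this, fix such a model $\bM$ and a measure for $\theta^+$ on it. Let $S$ be the set of colours realized in $\bM$, and for each $\gamma\in S$ choose a point $b_\gamma$ of that colour. From now on we consider only states whose type is realized in $\bM$. For each state $q$, choose a $q$-final point $a_q$, and let $\gamma_q$ be its colour.

The formula $\Psi_i(\gamma_q,S)$ is true at $a_q$. Since $\Delta$ holds in $\bM$, its negation is not in $L_i$. So it is true at some point $r_{q,i}$, the \emph{root}, of a model $\bK_{q,i}$ based on a space in $\cC_i$. Fix a measure for $\theta^{(i)}$ on $\bK_{q,i}$. Every point of $\bK_{q,i}$ has a colour in $S$.

\begin{lemma}[Transport Lemma]\label{lemTransport}
Let $z$ be a point of $\bK_{q,i}$ of colour $\gamma$, and let $k,l\in\Reg$. Then $k(r_{q,i})$ and $l(z)$ compare in $\bK_{q,i}$ exactly as $k(a_q)$ and $l(b_\gamma)$ compare in $\bM$.
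\end{lemma}

\begin{proof}
Let $q=(\tau,\pi)$ and $k=\pi_j$. In $\bM$, the value of $\kappa_{q,j}$ is $k(a_q)$, by Lemma~\ref{lemFinal}. The root has the same colour as $a_q$, so in $\bK_{q,i}$ the value of $\kappa_{q,j}$ is $k(r_{q,i})$. In each model this value is the same at all points. Finally, $\gamma$ determines how $\kappa_{q,j}$ compares with $l$, both at $z$ and at $b_\gamma$.
\end{proof}

\head{Successor states} Let $q=(\tau,\pi)$ be a state and $b$ a point of $\bM$. For $k\in\Reg$, let $\delta_{q,b}(k)$ be a register $l\in\Reg$ such that $l(b)\le k(a_q)$ and $l(b)$ is as large as possible. Ties are broken by a fixed order on $\Reg$, and $\delta_{q,b}(k)$ is undefined if there is no such $l$.

We put $\nxt(q,b)=(\tau',\pi')$, where $\tau'$ is the type of $b$. The list $\pi'$ begins with
\[\delta_{q,b}(\pi_1),\dots,\delta_{q,b}(\pi_m),\]
from which undefined entries and repetitions of earlier entries are deleted. It continues with the remaining registers in the fixed order.

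\begin{lemma}[Branch Lemma]\label{lemBranch}
Let $q_j$ be states and $b_j$ points of $\bM$ with $q_{j+1}=\nxt(q_j,b_j)$ for all $j\in\mathbb N$. Write $a_j=a_{q_j}$. There is no sequence of registers $k_j\in\Reg$ such that
\[k_j(a_j)\ge k_{j+1}(b_j)\]
for all $j$, with strict inequality for infinitely many $j$.
\end{lemma}

\begin{proof}
Write $\delta_j=\delta_{q_j,b_j}$, and let $\pi^j$ be the list of $q_j$. The points $b_j$ and $a_{j+1}$ have the same type, so the registers in $\Reg$ are ordered in the same way at both. A \emph{thread} is an infinite sequence $(g_j)_{j\ge s}$ of registers with $g_{j+1}=\delta_j(g_j)$. It is \emph{exact at $j$} if $g_j(a_j)=g_{j+1}(b_j)$.

\smallskip
\textbf{Claim 1.} Every thread is exact at all large $j$.

The index of $g_j$ in $\pi^j$ never increases, so it is eventually equal to some $h$. From then on, nothing is deleted among the first $h$ entries when $\pi^{j+1}$ is formed. That is, $\delta_j(\pi^j_e)=\pi^{j+1}_e$ for all $e\le h$. Put
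\[A_j=(\pi^j_e(a_j))_{e\le h},\qquad B_j=(\pi^{j+1}_e(b_j))_{e\le h}.\]
In the lexicographic order, we have $A_j\ge B_j$ by the definition of $\delta_j$, and $B_j\ge A_{j+1}$ because $a_{j+1}$ is $q_{j+1}$-final. All these tuples are computed in $\bM$, so they lie in one well-order. Hence eventually $A_j=B_j$, and the last coordinate gives the claim.

\smallskip
Now suppose that $(k_j)$ is a sequence as in the statement. For each $s$ there is a thread $g^s$ with $g^s_s=k_s$, and it satisfies $g^s_j(a_j)\ge k_j(a_j)$ for all $j\ge s$. Indeed, this inequality implies $g^s_j(a_j)\ge k_{j+1}(b_j)$. So $\delta_j(g^s_j)$ is defined, and its value is at least that of $k_{j+1}$ at $b_j$, and hence at $a_{j+1}$.

\smallskip
\textbf{Claim 2.} For each $s$ there is $s'>s$ such that $g^{s'}_j(a_j)<g^s_j(a_j)$ for all $j\ge s'$.

Choose $j\ge s$ such that $k_j(a_j)>k_{j+1}(b_j)$ and $g^s$ is exact from $j$ on. Put $s'=j+1$. Then
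\[k_{j+1}(b_j)<k_j(a_j)\le g^s_j(a_j)=g^s_{j+1}(b_j),\]
which gives the inequality at $s'$. If it holds at some $e\ge s'$, then
\[g^{s'}_{e+1}(b_e)\le g^{s'}_e(a_e)<g^s_e(a_e)=g^s_{e+1}(b_e),\]
so it holds at $e+1$.

\smallskip
Applying Claim 2 $m$ times gives $m+1$ threads which, for large $j$, have pairwise distinct values at $a_j$. But $\Reg$ has only $m$ elements.
\end{proof}

\head{The glued model} We build a model $\bN$ in $\omega$ stages, giving every point a state when it is created. Start with one point, whose state is any state with a type containing $t$.

Let $y$ be a point with state $q$ created at the previous stage. For each sort $i$ such that $y$ does not yet lie in a component of sort $i$, attach a new copy of $\bK_{q,i}$ by identifying its root with $y$. The copy is a \emph{component} of sort $i$. Its other points are new, and are \emph{children} of $y$. A child that has colour $\gamma$ in the copy gets the state $\nxt(q,b_\gamma)$.

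In the end every point lies in exactly one component of each sort. We let the $i$-reduct of $\bN$ be the sum of the components of sort $i$. Thus $\bN$ is based on a space in $\cC$. A point may have different colours in its different components, but in all of them it has the same type, namely the type of its state. We use this type to interpret the letters in $P$.

The incidence graph between points and components is a tree. In particular, two distinct points share at most one component.

\head{The rank graph} Define a directed graph on the pairs $(k,y)$, where $k\in\Reg$ and $y$ is a point of $\bN$. There is an edge from $(k,y)$ to $(l,z)$ if $y$ and $z$ lie in a common component, and $k(y)\ge l(z)$ for the measure of that component. The edge is \emph{strict} if $k(y)>l(z)$. When $y=z$, the choice of component does not matter, since the type of $y$ decides the comparison.

\begin{lemma}[Shortcut Lemma]\label{lemShort}
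Suppose that a finite path leads from $(k,y)$ to $(l,z)$, and that $y$ and $z$ lie in a common component. Then there is an edge from $(k,y)$ to $(l,z)$. It is strict if the path contains a strict edge.
\end{lemma}

\begin{proof}
We use induction on the length $e$ of the path. The cases $e\le1$ are trivial. Let $e\ge2$, let the points on the path be $y=y_0,\dots,y_e=z$, and let $\bK$ be a component containing $y$ and $z$. If some $y_j$ with $0<j<e$ lies in $\bK$, apply the induction hypothesis to the two halves, and use transitivity of the order in $\bK$.

Otherwise, delete $\bK$ and its points from the incidence tree. The points $y_1,\dots,y_{e-1}$ all lie in one connected piece of what remains. This piece was joined to the deleted part by a single incidence, between a component $\bK'$ and a point of $\bK$. Hence $y_0=y_e$ is that point, and $y_1,y_{e-1}$ lie in $\bK'$. Apply the induction hypothesis to the path without its first and last edges, and use transitivity in $\bK'$.
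\end{proof}

\begin{lemma}\label{lemWF}
No path in the rank graph contains infinitely many strict edges.
\end{lemma}

\begin{proof}
Suppose that some path does. If it visits the points of one component infinitely often, then Lemma~\ref{lemShort} gives an infinite descending sequence of values in that component. So it visits each component only finitely often.

Let $N_y$ consist of a point $y$ and its descendants. A path can enter or leave $N_y$ only through $y$. Suppose that our path eventually stays in $N_y$. It eventually avoids the finitely many components attached at $y$, so it eventually stays in $N_z$ for a single child $z$ of $y$. Starting from the initial point, we obtain a sequence $z_0,z_1,\dots$ such that $z_{j+1}$ is a child of $z_j$ and the path eventually stays in each $N_{z_j}$.

After dropping finitely many terms, we may assume that the path begins outside $N_{z_0}$. It first enters $N_{z_j}$ at a vertex $(k_j,z_j)$, and the times of these entries increase strictly with $j$. By Lemma~\ref{lemShort} there are edges from $(k_j,z_j)$ to $(k_{j+1},z_{j+1})$, and infinitely many of them are strict.

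Let $q_j$ be the state of $z_j$. Put $b_j=b_\gamma$, where $\gamma$ is the colour of $z_{j+1}$ in the component that it shares with $z_j$. Then $q_{j+1}=\nxt(q_j,b_j)$. By Lemma~\ref{lemTransport}, $k_j(a_{q_j})\ge k_{j+1}(b_j)$ for all $j$, and infinitely many of these inequalities are strict. This contradicts Lemma~\ref{lemBranch}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propGlue}]
By Lemma~\ref{lemWF}, we can define by well-founded recursion
\[\rho(k,y)=\sup\,(\rho(l,z)+1),\]
where $(l,z)$ ranges over the vertices reachable from $(k,y)$ by a path containing a strict edge. The ordinal $\rho$ never increases along an edge, and it decreases along a strict edge. Let $\sigma(v,y)$ be the signature whose entry at each odd $p$ is $\rho((v,p),y)$.

Let $y,z$ lie in a component $\bK$ with measure $\sigma_\bK$. We claim that, for $v,w\in V$,
\begin{equation}\label{eqMerge}
\sigma_\bK(v,y)\succeq_p\sigma_\bK(w,z)\ \text{ implies }\ \sigma(v,y)\succeq_p\sigma(w,z).
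\end{equation}
Indeed, the premise gives an edge from $((v,p'),y)$ to $((w,p'),z)$ for every odd $p'\ge p$, and this edge is strict if $p'=p$. The corresponding inequalities between the entries of $\sigma$ give the conclusion.

Now let $v\in V_i$, let $y$ be a point of $\bN$, and let $\bK$ be its component of sort $i$. The formula $\theta_v$ is true at $y$ in $\bK$ under the interpretation of the $x^p_w$ given by $\sigma_\bK$. By \eqref{eqMerge}, the interpretation given by $\sigma$ is at least as large on $\bK$. The formula $\theta_v$ is positive in the $x^p_w$, is $\forall$-free and has only modalities of sort $i$, and $\bK$ is a summand of the $i$-reduct of $\bN$. So $\theta_v$ is true at $y$ in $\bN$ under the interpretation given by $\sigma$.

Thus $\sigma$ is a measure for $\theta$ on $\bN$, and the initial point satisfies $t\wedge\Tot(\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
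Let $\alpha,\beta$ be $\forall$-free, and take $\theta$ and $t$ from Lemma~\ref{lemSorted}. We claim that the following are equivalent:
\begin{enumerate}
\item[(a)] $\alpha\wedge\forall\beta$ is consistent;
\item[(b)] $t\wedge\Tot(\theta^+)\wedge\Delta$ is satisfiable on a Kripke frame;
\item[(c)] $\alpha\wedge\forall\beta$ is satisfiable on $\cC$.
\end{enumerate}
Assume (a). By Lemma~\ref{lemSorted}, Theorem~\ref{thmWal} and uniform substitution, $t\wedge\Tot(\theta)$ is consistent. By Lemma~\ref{lemPlus} and the derivability of $\Delta$, so is $t\wedge\Tot(\theta^+)\wedge\Delta$. Theorem~\ref{thmWal} now gives (b). That (b) implies (c) follows from Proposition~\ref{propGlue} and Lemma~\ref{lemSorted}. That (c) implies (a) is soundness.

By Lemma~\ref{lemSep} and Theorem~\ref{thmWal}, every formula is provably equivalent to a disjunction of formulas \eqref{eqSep}. If \eqref{eqSep} is consistent, then so is each $\alpha_j\wedge\forall\beta$. Since $\cC$ is closed under sums, \eqref{eqSep} is satisfiable on $\cC$ iff each $\alpha_j\wedge\forall\beta$ is. So the implication from (a) to (c) gives completeness.

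The formula in (b) can be computed with oracles for the $L_i$, and satisfiability on Kripke frames is decidable. Hence $\Log^\forall(\cC)$ is Turing reducible to the join of the $L_i$.

Conversely, $L_i=\Log^\forall(\cC)\cap\cL_i^\forall$. To see this, take a model on a space in $\cC_i$, and a sufficiently large infinite cardinal $\lambda$. The sum of $\lambda$ copies of the model satisfies the same formulas, by Lemma~\ref{lemSep}. Every $\cC_j$ has a member of size $\lambda$, so this sum is the $i$-reduct of a model based on a space in $\cC$.

The last sentence of the theorem follows from Lemma~\ref{lemUniv}.
\end{proof}

\section{Completeness for polytopological spaces}\label{secTop}

We now give each sort a single modality, and supply the components from \cite{BBF}. For a modal logic $\Lambda$, let $\mu$-$\Lambda$ be its extension with the Fixed Point Axiom and the Induction Rule. It is shown there that $\mu$-$\Lambda$ is sound and complete for the class $\cC$ in each of the following cases:
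\begin{enumerate}
\item $\Lambda=\mathsf{wK4}$, $\mathsf{wK4T_0}$ or $\mathsf{K4}$, and $\cC$ consists, respectively, of all topological spaces, all $T_0$ spaces or all $T_D$ spaces, with the Cantor derivative;
\item $\Lambda=\mathsf{S4}$, and $\cC$ consists of all topological spaces, with the closure;
\item $\Lambda$ is a consistent canonical cofinal subframe logic extending $\mathsf{wK4}$, and $\cC$ consists of all $\Lambda$-frames.
\end{enumerate}
In each case $\mu$-$\Lambda$ is also complete for the finite $\Lambda$-frames, so it is decidable if $\Lambda$ is finitely axiomatizable.

\begin{cor}\label{corTop}
For $i\le n$, let $(\Lambda_i,\cC_i)$ be any of the pairs above. Then $\Fus(\Lambda_1,\dots,\Lambda_n)$ is sound and complete for $\cC_1\otimes\dots\otimes\cC_n$. It is decidable if every $\Lambda_i$ is finitely axiomatizable.
\end{cor}

\begin{proof}
Each $\cC_i$ is closed under sums and open subspaces. Also $\Log(\cC_i)=\mu$-$\Lambda_i$, which is derivable from $\Lambda_i$ in $\Koz$. Apply Theorem~\ref{thmMain}.
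\end{proof}

In particular, the $\mu$-calculus of $n$ arbitrary topologies is axiomatized by $\Koz$, the $n$ axioms $\Diamond_i\Diamond_ix\to x\vee\Diamond_ix$, and the Comparison Rule. By Theorem~\ref{thmIncomplete}, the rule cannot be dropped here when $n=2$, and so it cannot be dropped from Theorem~\ref{thmMain}. The iteration $\langle\pi^*\rangle\f$ of a program $\pi$ is expressed by $\mu x.(\f\vee\langle\pi\rangle x)$, so the polytopological $\mathsf{PDL}$ of \cite{DF} is decidable.

Taking $\Lambda_i=\mathsf{S5}$ gives a Hilbert system for the multi-agent epistemic $\mu$-calculus. By Theorem~\ref{thmWal}, unrestricted relations, such as actions, may be added as further sorts.

\section{Conclusion and comparison with other work}\label{secConclusion}

We have shown that completeness and decidability of the $\mu$-calculus transfer under fusion, for all classes of frames and spaces that are closed under sums. The theorem differs from its counterpart for basic modal logic in two ways, and both are unavoidable. An additional rule is needed, by Theorem~\ref{thmIncomplete}. The finite model property does not transfer, by \cite{DL,DF}.

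\medskip

The closest earlier results are of two kinds. Kikot, Shapirovsky and Zolin \cite{KSZ} and Rogozin and Shapirovsky \cite{RS} prove completeness and the finite model property for $\mathsf{PDL}$ over fusions of logics that admit suitable filtrations. Rooduijn and Venema \cite{RV} extend the filtration method to the continuous fragment of the $\mu$-calculus. Filtration does not preserve $\mu x.\Box x$, and it cannot apply to a fusion that lacks the finite model property. Aceto et al.\ \cite{Aceto} decide the full $\mu$-calculus when each agent satisfies some of the conditions $D$, $T$, $B$, $4$ and $5$, using translations and tableaux designed for these conditions. They obtain complexity bounds, which we do not. Our theorem instead uses the component logics only as oracles, and it also yields an axiomatization.

Several ingredients of the proof have precedents. The tree of components comes from \cite{KW,FS}, and signatures from \cite{SE}. Our final points play a role similar to that of the final theories in \cite{BBF}. Recording at each point the effect of excursions that return to it is a standard device for the two-way $\mu$-calculus \cite{Vardi}, and case distinctions on ordinals appear in its cyclic proof systems \cite{AELMV}. The alternative \eqref{eqDich} behind the Comparison Rule also underlies the $\varepsilon$-complete automata of Casares and Ohlmann \cite{CO}. The Branch Lemma is related to lexicographic ranking functions for size-change termination \cite{BenAmram}, and to the minimization of ordinals in Stirling's proof system with names \cite{Stirling}.

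\medskip

We leave several questions open. Our derivations use the universal modality to name least signatures, even when the conclusion is $\forall$-free. We do not know whether a local form of the Comparison Rule suffices for the $\forall$-free language. We have also made no attempt to find an efficient reduction. Wolter \cite{Wolter} transfers decidability for basic modal logics that are not complete for any class of frames, and it is natural to ask for the same with fixed points. Finally, the connected spaces singled out in \cite{BBF} are not closed under sums, so their fusions with the universal modality lie outside our theorem.

\end{document}
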